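\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,enumitem,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Aff}{\mathrm{Aff}^+}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\textnormal}
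\newcommand{\w}{\widehat}

\begin{document}

\title[Ordinal covariance groups]{Ordinal covariance groups of Lambda-quantiles and of general risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordinal covariance group of a functional consists of the increasing homeomorphisms of $\R$ with which it commutes. Bellini and Liebrich computed it for left Lambda-quantiles under regularity assumptions, and asked which groups occur for law-invariant functionals. We first compute the group of both Lambda-quantiles for an arbitrary $\La\colon\R\to[0,1]$, and prove that the groups so obtained are exactly the stabilisers of families of closed sets. We then answer the realisability question. Every subgroup occurs for some law-invariant functional. A subgroup occurs for a monotone one if and only if it equals its order hull, which we describe on all random variables, on bounded ones, and under weak lower semicontinuity. Finally, we show that monetary risk measures on bounded random variables admit just five types of groups. In particular, a law-invariant monetary risk measure is a quantile as soon as it commutes with a single increasing homeomorphism that is neither affine nor a periodic perturbation of the identity.

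\medskip
\noindent{\em JEL Classification:} C02 $\cdot$ D81 $\cdot$ G32

\noindent{\em Mathematics Subject Classification (MSC2020):} 91G70 $\cdot$ 37E05 $\cdot$ 39B22

\noindent{\em Keywords:} Lambda-quantiles $\cdot$ ordinal covariance $\cdot$ realisability $\cdot$ monetary risk measures
\end{abstract}

\maketitle

\section{Introduction}

Given a function $\La\colon\R\to[0,1]$, the left and right $\La$-quantiles of a cumulative distribution function (CDF) $F$ are
\[
Q_\La^-(F)=\inf\{x\in\R\mid F(x)\ge\La(x)\},\qquad
Q_\La^+(F)=\inf\{x\in\R\mid F(x)>\La(x)\}.
\]
They go back to \citet{FMP2014}, and were axiomatised for decreasing $\La$ by \citet{BP}. A constant $\La$ gives a classical quantile, which commutes with the whole group $\Scal$ of increasing homeomorphisms of $\R$. To record how much of this symmetry a functional $\rho$ retains, \citet{BL} introduced its \emph{ordinal covariance group}
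\[
\G(\rho)=\{g\in\Scal\mid \rho(g(X))=g(\rho(X))\text{ for all }X\}.
\]
For instance, if $\La$ is a step function with values in $(0,1)$ and a single jump, only the homeomorphisms fixing the jump point survive.

The main result of \citet[Theorems 8.7 and 8.10]{BL} on this group has two parts. If $\La$ is right lower semicontinuous and in standard representation, and $Q_\La^-$ is finite, then $\G(Q_\La^-)$ equals $\G(\La):=\{g\in\Scal\mid\La\circ g=\La\}$. If $\La$ is also right-continuous and of bounded variation, this group is the pointwise stabiliser of the support of the signed measure induced by $\La$. A periodic $\La$ shows that other groups occur beyond bounded variation. In their Section~9 the authors pose the \emph{realisability question}: which subgroups of $\Scal$ equal $\G(\rho)$ for a law-invariant $\rho$?

The remaining literature known to us concerns the extreme case $\G(\rho)=\Scal$. \citet{C07,C09} characterises quantiles through this property and monotonicity. \citet{FLW23} dispense with monotonicity by admitting transformations that are not invertible, and \citet{Assa} shows that translations and the maps $x\mapsto x\vee c$, $x\mapsto x\wedge c$ already suffice.

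Our contribution has three parts. First, we remove all regularity and finiteness assumptions from the result of Bellini and Liebrich. Theorem~\ref{thm:group} computes $\G(Q_\La^-)$ and $\G(Q_\La^+)$ for every $\La$; in general they differ from each other and from $\G(\La)$. Theorem~\ref{thm:closed} shows that the groups of $\La$-quantiles are precisely the stabilisers of families of closed sets, and Proposition~\ref{prop:stab} determines when such a group is a pointwise stabiliser.

Second, we answer the realisability question. Without further requirements, every subgroup occurs (Proposition~\ref{prop:all}). The question becomes substantial once $\rho$ is monotone, as a risk measure should be. Theorem~\ref{thm:hull} shows that a subgroup $H$ is then realisable if and only if it contains every $g\in\Scal$ such that $g$ and $g^{-1}$ are pointwise suprema of elements of $H$. The same theorem settles the question on bounded random variables and for weakly lower semicontinuous functionals. The realising functional can be placed between any two left quantiles of distinct levels in $(0,1)$.

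Third, we classify the groups of monetary risk measures on bounded random variables (Theorem~\ref{thm:monetary}). Only five types occur. It follows, for example, that a law-invariant monetary risk measure with $\rho(X^3)=\rho(X)^3$ for all $X$ is a quantile. The classification is a counterpart of that of closed transitive circle groups containing a nonconstant path by \citet{GM}, and is related to the theory of scale types of \citet{Narens} and \citet{Alper}. Our proof does not rely on these results.

Section~\ref{sec:prelim} fixes notation and encodes a $\La$-quantile by a family of sets. Sections~\ref{sec:La}, \ref{sec:real} and~\ref{sec:monetary} contain the three parts just described. Section~\ref{sec:concl} concludes, and Table~\ref{tab:summary} collects the results.

\section{Preliminaries and first properties}\label{sec:prelim}

We work on an atomless probability space. The real-valued random variables form the space $\CL^0$, and the bounded ones the space $\CL^\infty$. Unless stated otherwise, functionals are real-valued. We put $g(\pm\infty)=\pm\infty$ for $g\in\Scal$, so that the subgroup $\G(\rho)$ of $\Scal$ is also defined when $\rho$ takes infinite values. A functional is \emph{monotone} if $X\le Y$ implies $\rho(X)\le\rho(Y)$.

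The left quantile function of $X$ is $q_X\colon(0,1)\to\R$. We regard a law-invariant functional as a function of the CDF or of the quantile function, as convenient. If $X$ has CDF $F$, then $g(X)$ has CDF $F\circ g^{-1}$ and quantile function $g\circ q_X$.

We abbreviate $g\circ h$ by $gh$. We say that $g$ \emph{preserves} $A\subseteq\R$ if $g(A)=A$, and that $A$ is \emph{$H$-invariant} if all elements of the subgroup $H$ preserve it. The orbit of $x$ is $Hx$. The pointwise stabiliser of $A$ is $\Scal_A=\{g\in\Scal\mid g|_A=\id\}$. The groups of translations and of increasing affine maps are $\T$ and $\Aff$.

Whenever $Q_\La^-$ is considered, we take $\La$ in \emph{standard representation}, i.e., $\La=0$ to the right of $\inf\{\La=0\}$. This is no restriction, because resetting $\La$ to $0$ there does not change $Q_\La^-$.

The \emph{right closure} of $A\subseteq\R$ is
\[
A^r:=\{x\in\R\mid[x,x+\eps)\cap A\ne\varnothing\text{ for all }\eps>0\}.
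\]
It satisfies $(A^r)^r=A^r$ and $g(A^r)=g(A)^r$ for $g\in\Scal$. For $p\in[0,1]$ we set
\[
C_p^-:=\{\La\le p\}^r,\qquad C_p^+:=\{\La<p\}^r.
\]
The following lemma shows that these sets carry the same information as the $\La$-quantiles. The use of two-point laws is borrowed from \citet[Section~3]{BL}.

\begin{lemma}[Encoding by sets]\label{lem:sets}
For every $\La\colon\R\to[0,1]$ and either sign,
\[
\G(Q_\La^\pm)=\{g\in\Scal\mid g(C_p^\pm)=C_p^\pm\text{ for all }p\in[0,1]\}.
\]
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:rep}
Q_\La^\pm(F)=\inf\{x\in\R\mid x\in C^\pm_{F(x)}\}.
\end{equation}
Indeed, $F(x)\ge\La(x)$ implies $x\in C^-_{F(x)}$. Conversely, if $x\in C^-_{F(x)}$, there are $z\ge x$ arbitrarily close to $x$ with $\La(z)\le F(x)\le F(z)$, whence $Q_\La^-(F)\le x$. The same argument with strict inequalities covers $Q_\La^+$.

If $g$ preserves every $C_p^\pm$, substituting $x=g(y)$ in \eqref{eq:rep} gives $Q_\La^\pm(F\circ g^{-1})=g(Q_\La^\pm(F))$.

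For the other inclusion, let $x<y$ and $F_{x,y,p}:=p\ind_{[x,y)}+\ind_{[y,\infty)}$. We claim that
\begin{equation}\label{eq:two}
x\in C_p^\pm\quad\iff\quad Q_\La^\pm(F_{x,y,p})\le x.
\end{equation}
The forward implication follows from \eqref{eq:rep}. If $Q_\La^\pm(F_{x,y,p})=x$, then $x\in C_p^\pm$ by definition. A value below $x$ is possible only for the left quantile, and only if $\La$ has a zero below $x$. Then $\La(x)=0$ by standard representation, so again $x\in C_p^-$. As $F_{x,y,p}\circ g^{-1}=F_{g(x),g(y),p}$, \eqref{eq:two} shows that each $g\in\G(Q_\La^\pm)$ preserves $C_p^\pm$.
\end{proof}

\section{The groups of Lambda-quantiles}\label{sec:La}

\subsection{Arbitrary \texorpdfstring{$\La$}{Lambda}}

We introduce the right lower semicontinuous envelope of $\La$ and its \emph{attainment set},
\[
\La_*(x):=\sup_{\eps>0}\,\inf_{[x,x+\eps)}\La,\qquad
E:=\{x\in\R\mid x\in C^-_{\La_*(x)}\}.
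\]
If $\La$ is right lower semicontinuous, then $\La_*=\La$ and $E=\R$. The next theorem therefore contains Theorem~8.7 of \citet{BL}.

\begin{theorem}[The group of a $\La$-quantile]\label{thm:group}
For every $\La\colon\R\to[0,1]$,
\[
\G(Q_\La^+)=\G(\La_*)\quad\text{and}\quad
\G(Q_\La^-)=\{g\in\G(\La_*)\mid g(E)=E\}.
\]
\end{theorem}

\begin{proof}
By the definitions,
\begin{equation}\label{eq:chain}
\{\La_*<p\}\subseteq C_p^+\subseteq C_p^-\subseteq\{\La_*\le p\}.
\end{equation}
Hence, if $\La_*(x)<p<\La_*(y)$, the set $C_p^\pm$ contains $x$ but not $y$. Lemma~\ref{lem:sets} thus gives $\G(Q_\La^\pm)\subseteq\G(\La_*)$. A map preserving $\La_*$ and all $C_p^-$ also preserves $E$. For the converse inclusions, \eqref{eq:chain} and $\La_*\le\La$ yield
\[
C_p^+=\{\La_*<p\}^r,\qquad C_p^-=\{\La_*<p\}\cup\big(\{\La_*=p\}\cap E\big),
\]
and Lemma~\ref{lem:sets} applies once more.
\end{proof}

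\begin{example}[Three different groups]
Let $\La(x)=\frac14(1+x-\lfloor x\rfloor)$, except at the odd integers, where $\La$ takes pairwise distinct values in $(\frac12,1)$. Then $\La_*(x)=\frac14(1+x-\lfloor x\rfloor)$ everywhere, and $E$ is the complement of the odd integers. So $\G(Q_\La^+)$ consists of the integer translations, $\G(Q_\La^-)$ of the even ones, and $\G(\La)$ is trivial.
\end{example}

\subsection{Which groups occur}

We now characterise the resulting groups without reference to $\La$. Pointwise stabilisers correspond to families of singletons in (b). Condition (c) is a topological variant of the orbit closure of permutation groups in \citet{Wielandt}.

\begin{theorem}[Realisability by $\La$-quantiles]\label{thm:closed}
For a subgroup $H$ of $\Scal$, the following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
\item $H=\G(Q_\La^-)$ or $H=\G(Q_\La^+)$ for some $\La\colon\R\to[0,1]$.
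\item There is a family $\mathcal A$ of closed sets with $H=\{g\in\Scal\mid g(A)=A\text{ for all }A\in\mathcal A\}$.
\item $H$ contains every $g\in\Scal$ that preserves all closed $H$-invariant sets.
\item $H=\G(Q_\La^-)=\G(Q_\La^+)$ for a lower semicontinuous $\La\colon\R\to[\frac14,\frac34]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (b) and (c) is immediate, and (d) implies (a).

(a) implies (c): Let $g$ preserve all closed, and hence all open, $H$-invariant sets. Let $C$ be one of the sets $C_p^\pm$ that describe $H$ in Lemma~\ref{lem:sets}. Its closure $A$ is $H$-invariant, so $g(A)=A$. We show that $g(x)\in C$ for $x\in C$.

Suppose first that every interval $(x,x+\eps)$ meets $A$. Then every interval $(g(x),g(x)+\eps)$ meets $A$, and therefore $C$. Thus $g(x)\in C^r=C$.

Otherwise, $(x,y)\cap A=\varnothing$ for some $y>x$. Pick $z\in(x,y)$. The open set $\bigcup_{h\in H}h((x,y))$ is $H$-invariant, so $g(z)=h(z')$ for some $h\in H$ and $z'\in(x,y)$. The largest point of $A$ below $z$, and also below $z'$, is $x$. As $g$ and $h$ preserve $A$, both $g(x)$ and $h(x)$ are the largest point of $A$ below $g(z)$. Hence $g(x)=h(x)\in C$.

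The same reasoning applies to $g^{-1}$. So $g(C)=C$, and $g\in H$ by Lemma~\ref{lem:sets}.

(c) implies (d): Enumerate the open intervals with rational endpoints as $J_1,J_2,\dots$, and set
\[
U_n:=\bigcup_{h\in H}h(J_n),\qquad \La:=\tfrac14+\sum_{n\ge1}3^{-n}\ind_{U_n}.
\]
This function is lower semicontinuous with values in $[\frac14,\frac34]$. The number $\La(x)$ determines the sequence $(\ind_{U_n}(x))_n$, so $\G(\La)$ consists of the maps preserving every $U_n$. Each open $H$-invariant set is a union of sets $U_n$. Hence $\G(\La)=H$ by (c), and Theorem~\ref{thm:group} concludes.
\end{proof}

\subsection{Pointwise stabilisers}

Fix one of the two quantiles and call its group $G$. Put $\ell:=\La_*$ for the right quantile and $\ell:=(\La_*,\ind_E)$ for the left one, so that $G=\{g\in\Scal\mid\ell\circ g=\ell\}$. Let $Z$ be the closed set of points having no neighbourhood on which $\ell$ is constant.

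\begin{proposition}[Periodicity is the only obstruction]\label{prop:stab}
It always holds that $\Scal_Z\subseteq G$, and the following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
\item $G=\Scal_A$ for some $A\subseteq\R$.
\item $G=\Scal_Z$.
\item There is no increasing homeomorphism $\varphi$ from $\R$ onto an open interval such that $\ell\circ\varphi$ is $1$-periodic and nonconstant.
\end{enumerate}
\end{proposition}

\begin{proof}
Elements of $\Scal_Z$ preserve each component of $\R\setminus Z$, and $\ell$ is constant on these components. So $\Scal_Z\subseteq G$. Clearly (b) implies (a).

(a) implies (b): We may take $A$ closed. Then $\Scal_A$ is transitive on each component of $\R\setminus A$, so $\ell$ is constant there. Hence $Z\subseteq A$ and $G\subseteq\Scal_Z$.

(b) implies (c): Given such a $\varphi$, with range $I$, let $g(x):=\varphi(\varphi^{-1}(x)+1)$ on $I$ and $g:=\id$ elsewhere. Then $g\in G$ moves every point of $I$, and $I$ meets $Z$.

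(c) implies (b): Suppose $g\in G$ moves $z\in Z$. Passing to $g^{-1}$ if needed, $g(z)>z$. Then
\begin{equation}\label{eq:phi}
\varphi(n+t):=g^n\big(z+t(g(z)-z)\big),\qquad n\in\Z,\ t\in[0,1),
\end{equation}
violates (c).
\end{proof}

For right-continuous $\La$ of bounded variation, $Z$ is the support of the induced signed measure \citep[Lemma A.2(c)]{BL}. Part (a) below thus extends the second half of the result of Bellini and Liebrich. Part (b) shows that their periodic example is typical.

\begin{corollary}[One-sided limits]\label{cor:reg}
In both of the following cases, $Z$ is the set of points at which $\La_*$ is not locally constant.
\begin{enumerate}[label=\tn{(\alph*)}]
\item If $\La$ has right limits throughout $[-\infty,\infty)$, or left limits throughout $(-\infty,\infty]$, then $G=\Scal_Z$.
\item If $\La$ has both one-sided limits at each real point, then $G=\Scal_Z$ or $G=\Scal_Z\rtimes\langle\tau\rangle$ for some $\tau\in\Scal$ without fixed points.
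\end{enumerate}
\end{corollary}

\begin{proof}
In all cases $\La$ has at most countably many discontinuities, so $\La=\La_*$ on a dense set. If $\La_*$ is constant on an open interval, that interval therefore lies in $E$, and $\ell$ is constant on it. This gives the description of $Z$.

Next, $\La_*$ inherits every one-sided limit of $\La$, and a periodic function with a limit at $\infty$ or $-\infty$ is constant. So if $\varphi$ violates Proposition~\ref{prop:stab}(c) and has range $(a,b)$, neither $\La(a+)$ nor $\La(b-)$ exists. This proves (a).

In case (b), it shows that the map \eqref{eq:phi} has range $\R$. Consequently, an element $g\in G$ that moves some $z\in Z$ has no fixed point, and $\La_*$ takes all of its values, at least two, between $z$ and $g(z)$. Suppose $G\ne\Scal_Z$ and fix $z\in Z$. Note that $Z$ is $G$-invariant, so $\Scal_Z$ is normal in $G$.

If a strictly monotone sequence in $Gz$ converged, $\La_*$ would take all of its values between any two consecutive terms. This contradicts the existence of one-sided limits. So $Gz$ has no accumulation point, and it is unbounded in both directions. Choose $\tau\in G$ sending $z$ to its successor in $Gz$. Then $Gz=\{\tau^n(z)\mid n\in\Z\}$. For each $g\in G$, exactly one of the maps $\tau^{-n}g$ fixes $z$, and that map lies in $\Scal_Z$.
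\end{proof}

\section{Realisability}\label{sec:real}

\subsection{Law-invariant functionals}

In its literal form, the realisability question has a short answer.

\begin{proposition}[Realisability without monotonicity]\label{prop:all}
Let $H$ be a subgroup of $\Scal$.
\begin{enumerate}[label=\tn{(\alph*)}]
\item $H=\G(\rho)$ for some law-invariant $\rho\colon\CL^0\to\R$.
\item $H=\G(\rho)$ for some law-invariant $\rho\colon\CL^\infty\to\R$ if and only if $H$ contains every $g\in\Scal$ that agrees on each compact set with some element of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), fix an increasing homeomorphism $q_0\colon(0,1)\to\R$ and let $\mathcal O:=\{h\circ q_0\mid h\in H\}$. Set $\rho(q):=q(\frac23)$ if $q\in\mathcal O$, and $\rho(q):=q(\frac13)$ otherwise. Then $H\subseteq\G(\rho)$. If $g\in\G(\rho)$, then $\rho(g\circ q_0)=g(q_0(\frac23))$. This forces $g\circ q_0\in\mathcal O$, i.e., $g\in H$.

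In (b), necessity holds because the identity $\rho(g(X))=g(\rho(X))$ involves $g$ only on a bounded set. For sufficiency, let $q_n$ be continuous, equal to $-n$ on $(0,\frac1{n+2}]$, and strictly increasing towards $n$ afterwards. Define $\rho$ as above with $\mathcal O:=\{h\circ q_n\mid h\in H,\ n\ge1\}$. If $g\in\G(\rho)$, each $g\circ q_n$ equals some $h\circ q_m$. Comparing the flat parts gives $m=n$, so $g=h$ on $[-n,n)$.
\end{proof}

\subsection{Monotone functionals}

We treat three settings at once. Each consists of a class of functionals and a collection of pairs $(K,\eps)$, which we call \emph{windows}.
\begin{enumerate}[label=(\Roman*)]
\item Monotone functionals on $\CL^0$. The only window is $(\R,0)$.
\item Monotone functionals on $\CL^\infty$. The windows are $(K,0)$ with $K$ a compact interval.
\item Monotone, law-invariant functionals on $\CL^0$ that are lower semicontinuous for convergence in distribution. The windows are $(K,\eps)$ with $K$ a compact interval and $\eps>0$.
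\end{enumerate}

\begin{definition}[Order hull]
Fix a setting and a subgroup $H$ of $\Scal$. We call $f\in\Scal$ \emph{supported} by $H$ if, for every window $(K,\eps)$ and all $x\in\R$,
\begin{equation}\label{eq:supp}
\sup\{h(x)\mid h\in H,\ h\le f+\eps\text{ on }K\}\ge f(x).
\end{equation}
The \emph{order hull} $\w H$ is the set of all $g\in\Scal$ such that $g$ and $g^{-1}$ are supported by $H$.
\end{definition}

Here and below, $\sup\varnothing=-\infty$. Clearly $H\subseteq\w H$. In setting (I), being supported means being a pointwise supremum of elements of $H$.

\begin{theorem}[Realisability by monotone functionals]\label{thm:hull}
Fix one of the settings \tn{(I)--(III)} and a subgroup $H$ of $\Scal$.
\begin{enumerate}[label=\tn{(\alph*)}]
\item If $\rho$ belongs to the setting and $H\subseteq\G(\rho)$, then $\w H\subseteq\G(\rho)$.
\item For all $0<\alpha<\beta<1$ there is a law-invariant $\rho$ in the setting with $\G(\rho)=\w H$ and $q_X(\alpha)\le\rho(X)\le q_X(\beta)$ for all $X$.
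\end{enumerate}
In particular, $H$ is the group of a functional in the setting if and only if $H=\w H$, and the functional can then be chosen law invariant.
\end{theorem}

The building blocks for (b) measure how far a benchmark distribution can be pushed by $H$ while remaining stochastically below $X$. For $H=\T$ they are, up to sign conventions, the benchmark risk measures of \citet{BBM}. The difficulty is to merge countably many blocks into one functional without any of them masking another. The following sets describe where masking can occur.

For $a<x<b$, let $B(a,x,b)$ be the set of all $y\in\R$ such that
\[
\sup\{h(x)\mid h\in H,\ h(a)\le u,\ h(b)\le v\}\ge y\qquad\text{for all }u\in\R\text{ and }v>y.
\]
Directly from the definition, this set is closed, $H$-invariant and contained in $\overline{Hx}$. We call $x$ \emph{flexible} if $B(a,x,b)$ has nonempty interior for all $a<x<b$.

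\begin{lemma}[Flexible points]\label{lem:flex}
Let $x$ be flexible. Then $B(a,x,b)=\overline{Hx}$ for all $a<x<b$. If $f\in\Scal$ preserves $\overline{Hx}$, then for every compact interval $K$,
\[
\sup\{h(x)\mid h\in H,\ h\le f\text{ on }K\}\ge f(x).
\]
\end{lemma}

\begin{proof}
The interior of $B(a,x,b)$ is a nonempty open subset of $\overline{Hx}$, so it meets $Hx$. By invariance it contains $Hx$. This proves the first claim and shows that $x$, hence also $f(x)$, is interior to $\overline{Hx}$.

Take $a<x$ so close to $x$ that $v:=f(a)$ is interior to $\overline{Hx}$. Take $b>x$ with $b\ge\max K$, and put $u:=\min_Kf$. All $y<v$ close to $v$ lie in $B(a,x,b)$, so
\[
\sup\{h(x)\mid h\in H,\ h(a)\le u,\ h(b)\le v\}\ge f(a).
\]
Each $h$ in this supremum satisfies $h\le f$ on $K$. Indeed, for $w\in K$ we have $h(w)\le u\le f(w)$ if $w\le a$, and $h(w)\le v\le f(w)$ if $w>a$. It remains to let $a\uparrow x$.
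\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
For (a), it suffices to show that
\begin{equation}\label{eq:half}
\rho(f(X))\ge f(\rho(X))
\end{equation}
whenever $f$ is supported by $H$. Indeed, applying this to $(g,X)$ and to $(g^{-1},g(X))$ gives equality for $g\in\w H$.

In settings (I) and (II), choose a window $(K,0)$ with $K$ containing the range of $X$. If $h\in H$ and $h\le f$ on $K$, then $\rho(f(X))\ge\rho(h(X))=h(\rho(X))$. Now \eqref{eq:supp} gives \eqref{eq:half}.

In setting (III), fix $x<\rho(X)$ and choose $h_j\in H$ with $h_j\le f+\frac1j$ on $[-j,j]$ and $h_j(x)>f(x)-\frac1j$. For $w\in\R$ and $\eta>0$, eventually $h_j(w-\eta)\le f(w)$. Hence $X_j:=\min\{X,h_j^{-1}(f(X))\}$ converges pointwise to $X$, and $\rho(X_j)>x$ for large $j$. For such $j$,
\[
\rho(f(X))\ge\rho(h_j(X_j))=h_j(\rho(X_j))>f(x)-\tfrac1j.
\]
Letting $j\to\infty$ and $x\uparrow\rho(X)$ proves \eqref{eq:half}.

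We prove (b) in four steps.

\smallskip
\textsc{Step 1:} Test points. Let $I_1,I_2,\dots$ list the open intervals with rational endpoints, each infinitely often. Recursively, we call $n$ \emph{active} if $I_n$ is not covered by the sets $B_m$ with $m<n$ active. In that case we pick $x_n\in I_n$ outside these sets, as well as $a_n<x_n<b_n$, and put $B_n:=B(a_n,x_n,b_n)$. If $x_n$ is not flexible, we choose $a_n,b_n$ so that $B_n$ has empty interior.

Since $x_n$ avoids the finitely many earlier sets $B_m$, there are $u_n\in\R$ and $\delta_n>0$ with
\begin{equation}\label{eq:avoid}
\sup\{h(x_m)\mid h\in H,\ h(a_m)\le u_n,\ h(b_m)\le x_n+\delta_n\}<x_n
\end{equation}
for all active $m<n$.

\smallskip
\textsc{Step 2:} The functional. Fix levels
\[
0<s_0<s_1<\dots<\alpha<\dots<p_2<p_1<\beta<t_0<t_1<\dots<1.
\]
For active $n$, choose a continuous increasing $q_n\colon(0,1)\to\R$ with
\begin{gather*}
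q_n(s_{n-1})\le u_n-\delta_n,\qquad q_n(s_n)=a_n,\qquad q_n(t_n)=b_n,\\
q_n<x_n\text{ on }(0,p_n),\qquad q_n=x_n\text{ on }[p_n,t_{n-1}].
\end{gather*}
We require its range to be $\R$ in setting (I), and to be bounded and contain $[-n,n]$ otherwise.

In settings (I) and (II), let $\U_n$ be the set of quantile functions $q\ge q_n$. In setting (III), choose a finite set $S_n\subseteq(0,1)$ containing $s_n,p_n,t_n$ with $q_n(S_n)\supseteq[-n,n]\cap\frac1n\Z$, and let $\U_n$ be the set of quantile functions with $q>q_n$ on $S_n$. Define
\[
\rho_n(q):=\sup\{h(x_n)\mid h\in H,\ h^{-1}\circ q\in\U_n\},\qquad
\rho(q):=\max\Big\{q(\alpha),\ \sup_{n\text{ active}}\rho_n(q)\Big\}.
\]
In every setting,
\begin{equation}\label{eq:three}
h^{-1}\circ q\in\U_n\quad\implies\quad
h(a_n)\le q(s_n),\quad h(x_n)\le q(p_n),\quad h(b_n)\le q(t_n).
\end{equation}
Thus $\rho_n(q)\le q(p_n)$ and $q(\alpha)\le\rho(q)\le q(\beta)$. Each $\rho_n$ is monotone and commutes with $H$, so the same is true of $\rho$. In setting (III), a set $\{\rho>c\}$ is a union of finite intersections of sets $\{q\mid q(s)>c'\}$. These are weakly open, since left quantiles are weakly lower semicontinuous. So $\rho$ belongs to the setting.

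Put $G:=\G(\rho)$. By (a), $\w H\subseteq G$. As $G$ is a group, it remains to prove that each of its elements is supported by $H$.

\smallskip
\textsc{Step 3:} No block is masked. We claim that, for all active $n$,
\begin{equation}\label{eq:key}
\rho_n(g\circ q)\ge g(x_n)\qquad\text{for all }g\in G\text{ and }q\in\U_n.
\end{equation}
Note first that \eqref{eq:key} implies $G\subseteq\G(\rho_n)$. Indeed, if $h^{-1}\circ q\in\U_n$, applying \eqref{eq:key} to $gh\in G$ gives $\rho_n(g\circ q)\ge g(h(x_n))$. Hence $\rho_n(g\circ q)\ge g(\rho_n(q))$ for every $q$, and the same inequality for $g^{-1}$ gives equality.

We argue by induction, assuming \eqref{eq:key} for all active $m<n$. Given $q\in\U_n$, let $q':=q_n+\delta$. Here $\delta=0$ in settings (I) and (II). In setting (III), we take $\delta\in(0,\delta_n]$ so small that $q'\le q$ on $S_n$ and $q'(p_{n+1})<x_n$. In all cases $q'\in\U_n$, $q'(p_{n+1})<x_n$, and $\rho_n(g\circ q')\le\rho_n(g\circ q)$. Since $\rho_n(q')\ge x_n$,
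\begin{equation}\label{eq:lower}
\rho(g\circ q')=g(\rho(q'))\ge g(x_n).
\end{equation}

We now bound the other terms in the definition of $\rho(g\circ q')$. For active $m<n$ we have $q'(s_m)\le u_n$ and $q'(t_m)\le x_n+\delta_n$. So $\rho_m(q')<x_n$ by \eqref{eq:avoid} and \eqref{eq:three}, and the induction hypothesis gives
\[
\rho_m(g\circ q')=g(\rho_m(q'))<g(x_n).
\]
The terms with $m>n$, as well as $g(q'(\alpha))$, are all at most $g(q'(p_{n+1}))<g(x_n)$. Hence the supremum of all terms other than $\rho_n(g\circ q')$ is strictly below $g(x_n)$. By \eqref{eq:lower}, $\rho_n(g\circ q')\ge g(x_n)$, which proves \eqref{eq:key}.

We record that $G$ preserves $\overline{Hx_n}$. For $g\in G$ and $\delta>0$, the number $\rho_n(g\circ(q_n+\delta))$ lies in $[g(x_n),g(x_n+\delta)]$ by \eqref{eq:key} and \eqref{eq:three}. It also lies in $\overline{Hx_n}$, so $g(x_n)\in\overline{Hx_n}$. Applying this to all $gh$ with $h\in H$ shows that $g$ maps $\overline{Hx_n}$ into itself, and the same holds for $g^{-1}$.

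\smallskip
\textsc{Step 4:} Elements of $G$ are supported. Fix $g\in G$ and a window $(K,\eps)$. The left-hand side of \eqref{eq:supp} is increasing in $x$, and $g$ is continuous. So it suffices to verify \eqref{eq:supp}, with $f=g$, at one point of each rational interval $I$.

First, \eqref{eq:supp} holds at $x_n$ for all sufficiently large active $n$. In settings (I) and (II), this is \eqref{eq:key} for $q=q_n$, as soon as the range of $q_n$ contains $K$. In setting (III), use $q=q_n+\frac1n$. If $h^{-1}\circ g\circ q\in\U_n$, then $h(w)<g(w+\frac1n)$ on $[-n,n]\cap\frac1n\Z$. Hence $h(w)<g(w+\frac2n)$ on $[-n,n]$, which gives $h\le g+\eps$ on $K$ for large $n$.

Now choose a large $n$ with $I_n=I$. If $n$ is active, we are done. Otherwise, $I$ is covered by finitely many closed sets $B_m$, one of which must contain a subinterval of $I$. Then $x_m$ is flexible, and $k(x_m)\in I$ for some $k\in H$. Put $f:=gk\in G$. We have
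\[
\sup\{h(x_m)\mid h\in H,\ h\le f\text{ on }k^{-1}(K)\}\ge f(x_m).
\]
In setting (I), this is \eqref{eq:key} for $q=q_m$. In the other settings it follows from Lemma~\ref{lem:flex}, because $f$ preserves $\overline{Hx_m}$. Replacing $h$ by $hk^{-1}$ gives \eqref{eq:supp} for $g$ at the point $k(x_m)\in I$.
\end{proof}

The hull grows from setting (I) to setting (III), so the classes of realisable groups shrink. By Theorem~\ref{thm:closed}(d) and the weak lower semicontinuity of $Q_\La^-$ for lower semicontinuous $\La$ with values in $[\frac14,\frac34]$ \citep[Theorem 5.2(a)]{BL}, the groups of $\La$-quantiles are realisable in (III). All of these inclusions are strict.

\begin{example}[Separating the classes]\label{ex:strict}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The rational translations have hull $\T$ in (I). They are realisable by a law-invariant functional on $\CL^0$, but not by a monotone one.
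\item Let $H$ consist of the maps equal to the identity outside a compact set. If $g$ and $g^{-1}$ both dominate elements of $H$, then $g\in H$. So $H$ is realisable in (I), whereas its hull in (II) is $\Scal$.
\item By the same argument, the maps equal to the identity near $0$ form a group realisable in (II). Its hull in (III) contains $\Scal_{\{0\}}$.
\item By Jensen's functional equation, $\frac12(q_X(\frac13)+q_X(\frac23))$ realises $\Aff$ in (III). This group preserves no closed set other than $\varnothing$ and $\R$, so it is not the group of a $\La$-quantile.
\end{enumerate}
\end{example}

\section{Monetary risk measures}\label{sec:monetary}

A functional $\rho\colon\CL^\infty\to\R$ is \emph{monetary} if it is monotone and $\T\subseteq\G(\rho)$. For $a>1$ and $c>0$, put
\[
\mathcal A_a:=\{x\mapsto a^nx+b\mid n\in\Z,\ b\in\R\},\qquad
\mathcal P_c:=\{g\in\Scal\mid g(x+c)=g(x)+c\text{ for all }x\}.
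\]

\begin{theorem}[The groups of monetary risk measures]\label{thm:monetary}
If $\rho\colon\CL^\infty\to\R$ is monetary, then $\G(\rho)$ is one of
\[
\T,\qquad\mathcal A_a\ (a>1),\qquad\Aff,\qquad\mathcal P_c\ (c>0),\qquad\Scal.
\]
Each of these groups occurs for a law-invariant monetary $\rho$.
\end{theorem}

We isolate the group-theoretic part of the proof. Its second half could be approached through Solodov's theorem on groups whose nontrivial elements have at most one fixed point; see \citet{FF}. We give a direct Archimedean argument in the spirit of H\"older instead.

\begin{lemma}[Doubly transitive groups]\label{lem:affine}
Let $H\supseteq\T$ be a subgroup of $\Scal$ that is transitive on the pairs $a<b$. If the stabiliser of $0$ and $1$ in $H$ fixes some $s\in(0,1)$, then $\T$ is normal in $H$.
\end{lemma}

\begin{proof}
The assumptions are unaffected by conjugating $H$ with $x\mapsto-x$, which we call reflecting. For $a<b$, let $m(a,b):=h(s)$, where $h\in H$ is any map with $h(0)=a$ and $h(1)=b$. This is well defined, $a<m(a,b)<b$, and $m(g(a),g(b))=g(m(a,b))$ for $g\in H$. In particular, $m(a,b)=a+\mu(b-a)$, where $0<\mu(t)<t$ and $\mu$ commutes with the stabiliser $H_0$ of $0$.

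We first show that $g\in H\setminus\{\id\}$ has at most one fixed point. Its fixed set is closed and contains $m(a,b)$ along with $a<b$, so it is an interval. Suppose this interval is nondegenerate. After reflecting and conjugating by a translation, we may assume that $g=\id$ on $[-\delta,0]$ and that $g$ has no fixed point in $(0,\infty)$. For $0<b<\delta-\mu(\delta)$, both $b-\delta$ and $m(b-\delta,b)$ lie in $[-\delta,0]$. Hence $m(b-\delta,g(b))=m(b-\delta,b)$, that is,
\[
\mu(\delta+g(b)-b)=\mu(\delta).
\]
As $g(b)-b$ is continuous, nonzero and tends to $0$ as $b\downarrow0$, the function $\mu$ is constant on an open interval. Since $H_0$ is transitive on $(0,\infty)$ and commutes with $\mu$, it follows that $\mu$ is locally constant, hence constant. This contradicts $0<\mu(t)<t$.

Consequently, for $g\in H\setminus\T$ the function $g-\id$ is injective, hence strictly monotone. We claim that it is onto $\R$. If not, after reflecting and composing with a translation we may assume that $g$ lies in the subgroup
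\[
N:=\{k\in H\mid k(x)-x\to0\text{ as }x\to-\infty\}.
\]
By strict monotonicity of $k-\id$, no $k\in N\setminus\{\id\}$ has a fixed point. So $k(0)\le k'(0)$ implies $k\le k'$ for $k,k'\in N$. Passing to $g^{-1}$ if needed, $g>\id$.

For $r>0$, the map $k(x):=g(x-r)+r$ belongs to $N$, and $k^2(0)=g^2(-r)+r$ tends to $0$ as $r\to\infty$. Fix $r$ with $k^2(0)\le g(0)$, so that $k^2\le g$. Choose $n\ge1$ with $g^n(0)\ge r$. Then
\[
g^{2n}(0)\ge g^n(r)\ge k^{2n}(r)=g^{2n}(0)+r,
\]
which is absurd.

Thus every element of $H\setminus\T$ has a fixed point. A conjugate of a nontrivial translation has none, and therefore lies in $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monetary}]
Let $H:=\G(\rho)$, so that $H=\w H$ in setting (II). Let $H_0$ be the stabiliser of $0$, and
\[
C:=\{t\in\R\mid x\mapsto g(x+t)-g(x)\text{ is constant for every }g\in H\}.
\]
This is a closed subgroup of $\R$. The translations by elements of $C$ are those all of whose conjugates in $H$ are translations, so they form a normal subgroup of $H$.

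Each number $g(x+t)-g(x)$ with $g\in H$ belongs to the orbit $H_0t$. For $t\notin C$, this orbit therefore contains an open interval, and so is open. By connectedness, each component of $(0,\infty)\setminus C$ lies in a single $H_0$-orbit. Open orbits are exploited similarly by \citet{GM}.

\smallskip
\textsc{Case 1:} $C=\R$. By Cauchy's functional equation, $H\subseteq\Aff$. Monetary functionals are Lipschitz for the supremum norm, so the slopes of the elements of $H$ form a closed subgroup of $(0,\infty)$. Hence $H$ is $\T$, some $\mathcal A_a$, or $\Aff$.

\smallskip
\textsc{Case 2:} $C=c\Z$ with $c>0$. Conjugation by $g\in H$ induces an increasing automorphism of $c\Z$, which is the identity. So $H\subseteq\mathcal P_c$. Let $f\in\mathcal P_c$, $x\in\R$ and $\eta\in(0,c)$. Choose $h\in H_0$ with $h(c-\eta)=\eta$, and define $k\in H$ by
\[
k(w):=h(w-x)+f(x-\eta)-\eta.
\]
On $[x-\eta,x-\eta+c]$ we have $k\le f(x-\eta)\le f$, and $k\le f$ on $\R$ follows by periodicity. Moreover, $k(x)\to f(x)$ as $\eta\downarrow0$. So all elements of $\mathcal P_c$ are supported by $H$, and $H=\mathcal P_c$.

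\smallskip
\textsc{Case 3:} $C=\{0\}$. Then $H$ is transitive on the pairs $a<b$, and $\T$ is not normal in $H$. By Lemma~\ref{lem:affine} and conjugation, the stabiliser of a pair $u<v$ fixes no point of $(u,v)$. The supremum of any of its orbits is a fixed point, so each orbit in $(u,v)$ has supremum $v$. Hence
\[
\sup\{h(x)\mid h\in H,\ h(a)=u,\ h(b)=v\}=v\qquad\text{for all }a<x<b\text{ and }u<v.
\]
Thus $B(a,x,b)=\R$ for all $a<x<b$. By Lemma~\ref{lem:flex}, every $f\in\Scal$ is supported by $H$, and $H=\Scal$.

\smallskip
It remains to realise the groups. The entropic risk measure, the mean and the essential supremum have groups $\T$, $\Aff$ and $\Scal$ \citep[Example 8.4]{BL}. The functional
\[
\max\{q_X(\tfrac13),\,q_X(\tfrac23)-c\}
\]
commutes with $\mathcal P_c$. Taking $q_X(\frac23)=x$ and $q_X(\frac13)$ very negative shows that each $g$ in its group satisfies $g(x-c)=g(x)-c$.

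Finally, let $\mu(0):=0$ and $\mu(t):=t(\frac12+\eta\sin(2\pi\log_at))$ for $t>0$, with $\eta>0$ so small that $0<\mu'<1$. Then
\[
q_X(\tfrac13)+\mu\big(q_X(\tfrac23)-q_X(\tfrac13)\big)
\]
is monetary, and it commutes with $x\mapsto\lambda x$ exactly when $\lambda$ is an integer power of $a$. The only group in the list with these dilations is $\mathcal A_a$.
\end{proof}

We can now say exactly how far the covariance axiom of \citet{C07,C09} may be weakened. Below, a quantile is a classical left or right quantile, including the essential supremum and infimum.

\begin{corollary}[Characterisations of quantiles]\label{cor:quant}
Consider law-invariant functionals on $\CL^\infty$.
\begin{enumerate}[label=\tn{(\alph*)}]
\item Let $H$ be a subgroup of $\Scal$. Quantiles are the only monotone functionals commuting with $H$ if and only if $\w H=\Scal$ in setting \tn{(II)}.
\item Let $g\in\Scal$. Quantiles are the only monetary functionals commuting with $g$ if and only if $g$ is not affine and $g-\id$ is not periodic.
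\item A positively homogeneous monetary functional that is not a quantile has group $\Aff$.
\end{enumerate}
\end{corollary}

\begin{proof}
All three statements follow from Theorems~\ref{thm:hull} and~\ref{thm:monetary}, once we know that a monotone law-invariant $\rho$ with $\G(\rho)=\Scal$ is a quantile. This is Chambers' result, and we recall the argument.

The value $\rho(0)$ is fixed by $\Scal_{\{0\}}$, and each $\rho(\ind_A)$ is fixed by $\Scal_{\{0,1\}}$. So $\rho(\ind_A)=\psi(\P(A))$ for an increasing $\psi\colon[0,1]\to\{0,1\}$ with $\psi(0)=0$ and $\psi(1)=1$. Given $X$ and $x$, let $A:=\{X>x\}$ and choose $u<x<v$ with $u\le X\le v$. Then
\[
u+(x-u)\ind_A\le X\le x+(v-x)\ind_A.
\]
Hence $\rho(X)\ge x$ if $\psi(\P(A))=1$, and $\rho(X)\le x$ otherwise. Thus $\rho(X)=\inf\{x\mid\psi(\P(X>x))=0\}$, which is a quantile.
\end{proof}

Part (c) applies to Expected Shortfall and to expectiles, for which \citet[Example 8.4]{BL} give the inclusion $\G(\rho)\supseteq\Aff$.

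\section{Conclusions and open questions}\label{sec:concl}

We have determined the ordinal covariance group of every $\La$-quantile, and have characterised the realisable groups in each of the classes listed in Table~\ref{tab:summary}. Monotonicity restricts the group only through its order hull. Adding cash additivity on $\CL^\infty$ leaves five types.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.37\textwidth}p{0.41\textwidth}l@{}}
\toprule
\textbf{Class of functionals}&\textbf{Groups that occur}&\textbf{Result}\\
\midrule
law invariant on $\CL^0$&all subgroups of $\Scal$&Prop.~\ref{prop:all}\\
law invariant on $\CL^\infty$&subgroups determined by their restrictions to compact sets&Prop.~\ref{prop:all}\\
monotone on $\CL^0$&$H=\w H$ in setting (I)&Thm.~\ref{thm:hull}\\
monotone on $\CL^\infty$&$H=\w H$ in setting (II)&Thm.~\ref{thm:hull}\\
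monotone, weakly lower semicontinuous&$H=\w H$ in setting (III)&Thm.~\ref{thm:hull}\\
$\La$-quantiles&stabilisers of families of closed sets&Thm.~\ref{thm:closed}\\
monetary on $\CL^\infty$&$\T$, $\mathcal A_a$, $\Aff$, $\mathcal P_c$, $\Scal$&Thm.~\ref{thm:monetary}\\
\bottomrule
\end{tabular}
\caption{Realisable groups. No row changes if law invariance is imposed.}
\label{tab:summary}
\end{table}

Two questions are not settled here. One is realisability by monotone functionals that are weakly continuous, rather than only lower semicontinuous. The other is the axiomatisation of multilevel quantiles through their groups, which Bellini and Liebrich announce as ongoing work.

\end{document}
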